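\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\w}[1]{\texttt{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{When the two higher Stasheff--Tamari orders are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1996 Edelman and Reiner conjectured that two partial orders on the triangulations of the cyclic polytope $C(m,n)$ agree, one generated by bistellar flips and the other defined by comparing heights. A proof for all $m$ and $n$ has been published by Williams. We show that the conjecture is nevertheless false, and we find the exact range in which it holds: the two higher Stasheff--Tamari orders are equal if and only if $n \leq 4$ or $m \leq n+5$. The smallest counterexample is a pair of triangulations of $C(11,5)$, which can be checked by hand. We also identify a false lemma in the earlier argument, and we prove the positive cases independently of it.
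\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two ways to say that one triangulation of a convex polygon lies below another in the Tamari lattice. One may ask for a sequence of diagonal flips, all in the same direction, leading from the first to the second. Or one may lift both triangulations to surfaces in three-dimensional space and ask that the first surface lie under the second. Both descriptions make sense for triangulations of the cyclic polytope $C(m,n)$, which has $m$ vertices and dimension $n$. They define the \emph{first} and \emph{second higher Stasheff--Tamari orders}, written $\leq_1$ and $\leq_2$.

The first order goes back to Kapranov and Voevodsky \cite{kv}, and the second to Edelman and Reiner \cite{er}. A flip raises the lifted triangulation, so $\T \leq_1 \T'$ implies $\T \leq_2 \T'$. Edelman and Reiner conjectured the converse \cite[Conjecture 2.6]{er} and proved it for $n \leq 3$. It is also known for $m \leq n+3$ \cite{rr}, and some further cases were checked by computer in \cite{w-int}. The main theorem of Williams' paper \cite{w-eq} asserts the conjecture for all $m$ and $n$.

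In this paper we show that this assertion is incorrect, and we replace it with a complete answer.

\begin{theorem}[Theorems~\ref{thm:differ}, \ref{thm:four} and \ref{thm:few}]\label{thm:main}
The orders $\leq_1$ and $\leq_2$ on the triangulations of $C(m,n)$ are equal if and only if $n \leq 4$ or $m \leq n+5$.
\end{theorem}

So the orders already differ on $C(11,5)$, and this is the unique minimal case. Since this contradicts a published theorem, we give the counterexample in full, with a verification that uses only the definitions and the description of the circuits of a cyclic polytope. The argument of \cite{w-eq} depends on a lemma describing how subpolytopes behave when a vertex is split in two, and we show that this lemma fails on $C(7,3)$. Hence that argument cannot be relied upon for the cases $n=4$ and $m \leq n+5$ either, and we give new proofs of them.

Theorem~\ref{thm:main} also decides the algebraic forms of the conjecture. By \cite{ot,w-int}, the triangulations of $C(r+2d,2d)$ correspond to the basic tilting modules in the $d$-cluster-tilting subcategory for the higher Auslander algebra $A_r^d$. The first order becomes the order generated by left mutation, and the second becomes inclusion of perpendicular categories. These two orders are therefore equal exactly when $d \leq 2$ or $r \leq 5$.

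The idea behind the counterexample is due to Ziegler \cite{z}, who disproved the analogous statement for the higher Bruhat order $B(8,3)$. We found our example by transplanting his obstruction to triangulations. Ziegler also showed that the analogous statement is true in corank at most four, and we deduce the case $m \leq n+5$ from this, using an encoding of triangulations due to Thomas \cite{t-new,t-maps}. In dimension four we pass to the link of the last vertex. This is a three-dimensional triangulation, hence is described by a graph \cite{fr}, and the second order turns into a system of implications between its edges. The plan of finding one flip at a time, by induction on the number of vertices, is taken from \cite{w-eq}.

Section~\ref{sect:back} fixes notation and collects the known results that we use. Section~\ref{sect:differ} contains the counterexamples, and Section~\ref{sect:equal} the cases of equality. Section~\ref{sect:exp} explains where the argument of \cite{w-eq} breaks down.

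\section{Background}\label{sect:back}

Throughout, $n \geq 1$ and $m \geq n+1$. We put $[m]=\{1,\dots,m\}$ and write $\binom{[m]}{k}$ for the set of its $k$-subsets. Elements of a set are always listed in increasing order. We drop braces around singletons, and often write small sets as strings, such as $xyz$. All congruences are modulo $2$.

\subsection{Cyclic polytopes and their triangulations}

The \emph{cyclic polytope} $C(m,n)$ is the convex hull of the points $(t,t^2,\dots,t^n)$ with $t \in [m]$. We regard a triangulation using these points as a set of $(n+1)$-subsets of $[m]$, called its \emph{simplices}, and write $\St(m,n)$ for the set of triangulations. A \emph{face} of a triangulation is a subset of one of its simplices. Faces with two and three elements are \emph{edges} and \emph{triangles}.

A \emph{gap} of $F \subseteq [m]$ is an element $v \in [m] \setminus F$. It is \emph{even} or \emph{odd} according to the parity of $\#\{f \in F : f>v\}$. By Gale's Evenness Criterion \cite[Lemma 2.3]{er}, the lower facets of $C(m,n)$ are the $n$-subsets whose gaps are all even, and the upper facets are those whose gaps are all odd. The lower and upper facets of $C(m,n+1)$ form the \emph{lower} and \emph{upper triangulations} of $C(m,n)$. Thus the simplices of the lower triangulation are the disjoint unions of pairs $\{i,i+1\}$, together with the vertex $1$ if $n$ is even.

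For an $(n+2)$-subset $H=\{h_0,\dots,h_{n+1}\}$ of $[m]$, put
\[
H^+=\{h_i : i \equiv n+1\}, \qquad H^-=\{h_i : i \equiv n\}.
\]
The \emph{lower facets} of $H$ are the sets $H \setminus h$ with $h \in H^+$, and the \emph{upper facets} are those with $h \in H^-$. So every lower facet contains $H^-$ and every upper facet contains $H^+$. The pairs $(H^-,H^+)$ are the circuits of $C(m,n)$. In particular, the convex hulls of $H^-$ and $H^+$ meet, so that
\begin{equation}\label{eq:circ}
\text{no triangulation has both $H^-$ and $H^+$ as faces.}
\end{equation}

\subsection{The higher Stasheff--Tamari orders}

If $\T \in \St(m,n)$ contains all the lower facets of $H$, then replacing them with the upper facets of $H$ gives a triangulation $\T'$. We call $\T'$ the \emph{increasing flip} of $\T$ at $H$, call $\T$ a \emph{decreasing flip} of $\T'$, and write $\T \lessdot_1 \T'$. The order $\leq_1$ is the reflexive and transitive closure of $\lessdot_1$.

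Each $\T \in \St(m,n)$ defines a function $\sigma_\T$ on $C(m,n)$ which is affine on each simplex and takes the value $t^{n+1}$ at each vertex $t$ of $\T$. We write $\T \leq_2 \T'$ if $\sigma_\T \leq \sigma_{\T'}$ everywhere.

\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}
\item If $\T \leq_1 \T'$, then $\T \leq_2 \T'$. The converse is true for $n \leq 3$ \cite{er}.
\item Every triangulation of $C(m,n)$ can be reached from the lower triangulation by increasing flips \cite{r}.
\end{enumerate}
\end{theorem}

\subsection{Combinatorial characterisation}

The next two lemmas are standard; compare \cite{er,w-int}. We include the proofs because the counterexample rests on them.

\begin{lemma}\label{lem:flip}
Let $\T'$ be the increasing flip of $\T$ at $H$.
\begin{enumerate}
\item The simplices of $\T$ containing $H^-$ are exactly the lower facets of $H$.
\item A face of $\T$ which is not a face of $\T'$ contains $H^-$. A face of $\T'$ which is not a face of $\T$ contains $H^+$.
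\end{enumerate}
\end{lemma}
\begin{proof}
Since $H^+$ is a face of $\T'$, the flip removes every simplex containing $H^-$, by \eqref{eq:circ}. This gives (1). For (2), a subset of $H$ lying in no upper facet contains $H^-$, and a subset lying in no lower facet contains $H^+$.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\T \leq_2 \T'$ if and only if there is no $(n+2)$-subset $H$ such that $H^+$ is a face of $\T$ and $H^-$ is a face of $\T'$.
\end{lemma}
\begin{proof}
The affine dependence supported on $H$ has coefficients $\lambda_h = 1/\prod_{h' \in H \setminus h}(h-h')$. These are positive on $H^+$ and negative on $H^-$, and $\sum_h \lambda_h h^{n+1}=1$. Hence, if $H$ is as in the statement, then $\sigma_\T > \sigma_{\T'}$ at the point where the convex hulls of $H^+$ and $H^-$ meet.

Conversely, suppose that $\sigma_\T > \sigma_{\T'}$ at some point. Subtracting its barycentric coordinates in $\T'$ from those in $\T$ gives an affine dependence $\lambda$ with $\sum_t \lambda_t t^{n+1}>0$. Its positive part is a face of $\T$ and its negative part is a face of $\T'$. Write $\lambda$ as a sum of dependences supported on circuits, each agreeing in sign with $\lambda$. One summand is positive on $t^{n+1}$, and its support is the required $H$.
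\end{proof}

For $\Z \in \St(N,3)$, let $E(\Z)$ be the set of edges of $\Z$. It always contains the \emph{boundary edges} $\{i,i+1\}$, $\{1,i\}$ and $\{i,N\}$.

\begin{theorem}[{\cite{fr}; see also \cite{w-int}}]\label{thm:graph}
The map $\Z \mapsto E(\Z)$ is a bijection from $\St(N,3)$ to the set of graphs $\Gamma$ on $[N]$ which contain the boundary edges and have the following properties.
\begin{enumerate}
\item[(X)] If $a<b<c<d$ and $ac, bd \in \Gamma$, then $ad \in \Gamma$.
\item[(B)] If $ad \in \Gamma$ and $d \geq a+2$, then $ab, bd \in \Gamma$ for some $b$ with $a<b<d$.
\end{enumerate}
\end{theorem}

\subsection{Operations on triangulations}

Let $\pi \colon [m] \to [m']$ be a weakly increasing surjection, where $m' \geq n+1$. The \emph{contraction} of $\T \in \St(m,n)$ along $\pi$ is
\[
\pi(\T)=\{\pi(S) : S \in \T, \text{ $\pi$ is injective on $S$}\}.
\]
This operation comes from \cite{r,rs}. We need the following form of its basic properties.

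\begin{lemma}\label{lem:contr}
Let $\T \in \St(m,n)$.
\begin{enumerate}
\item We have $\pi(\T) \in \St(m',n)$, and each simplex of $\pi(\T)$ is the image of exactly one simplex of $\T$. If $\T$ is the lower triangulation, then so is $\pi(\T)$.
\item Let $\T'$ be the increasing flip of $\T$ at $H$. If $\pi$ is injective on $H$, then $\pi(\T')$ is the increasing flip of $\pi(\T)$ at $\pi(H)$. Otherwise $\pi(\T')=\pi(\T)$.
\item Contraction preserves both $\leq_1$ and $\leq_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\pi(\T)$ as a multiset. Each pair $\{j,j+1\} \subseteq [m']$ is the image of exactly one pair $\{i,i+1\} \subseteq [m]$, and $\pi(1)=1$. This gives (1) for the lower triangulation.

Now consider a flip at $H$. If $\pi$ is injective on $H$, then it takes the lower and upper facets of $H$ to those of $\pi(H)$. If $\#\pi(H)=n+1$, then $\pi$ identifies some $h_i$ with $h_{i+1}$. Only the facets $H \setminus h_i$ and $H \setminus h_{i+1}$ survive. One is lower, the other is upper, and they have the same image. If $\#\pi(H) \leq n$, no facet survives. So (1) and (2) follow by induction, using Theorem~\ref{thm:known}(2).

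Part (2) shows that $\leq_1$ is preserved. For $\leq_2$, a set $H$ as in Lemma~\ref{lem:second} for the contracted triangulations lifts to such a set for the original ones.
\end{proof}

We use two further operations. For $\T \in \St(m,n)$, the \emph{deletion} and the \emph{extension} are
\begin{align*}
\T \backslash m &= \{S \setminus m : m \in S \in \T\},\\
\widehat{\T} &= \{S \cup (m+1) : S \in \T\} \cup \{(S \setminus s_n) \cup \{l,l+1\} : S \in \T,\ s_{n-1}<l<s_n\},
\end{align*}
where $S=\{s_0,\dots,s_n\}$. By \cite[Theorem 4.2]{r}, we have $\T \backslash m \in \St(m-1,n-1)$ for $n \geq 2$, and $\widehat{\T} \in \St(m+1,n+1)$. Note that $\widehat{\T} \backslash (m+1)=\T$.

\section{Inequality of the two orders}\label{sect:differ}

We first construct triangulations $\T <_2 \T'$ of $C(11,5)$ such that every increasing flip of $\T$ destroys a triangle of $\T'$. We then show that a counterexample persists when either the number of vertices, or both this number and the dimension, are raised by one.

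\subsection{Dimension five}

In this subsection $(m,n)=(11,5)$, and we write \w{A} for $10$ and \w{B} for $11$. For a $7$-subset $H$, the set $H^-=\{h_1,h_3,h_5\}$ consists of three pairwise non-consecutive elements of $\{2,\dots,10\}$. We call such sets \emph{internal triangles}; there are $35$ of them. By Lemma~\ref{lem:flip}, an increasing flip at $H$ destroys the triangle $H^-$ and neither destroys nor creates any other triangle.

The lower triangulation consists of the $56$ unions of three disjoint pairs $\{i,i+1\}$, and it has every internal triangle as a face. The reflection $i \mapsto 12-i$ preserves the lower triangulation and takes increasing flips to increasing flips. We refer to images under it as \emph{mirror images}.

\begin{table}[ht]
\caption{Seven increasing flips. A starred simplex was inserted in an earlier row. The other removed simplices belong to the lower triangulation.}\label{tab:flips}
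\small
\begin{tabular}{llll}
\hline
$H$ & $H^-$ & Removed & Inserted\\
\hline
\w{2345678} & \w{357} & \w{345678 235678 234578 234567} & \w{245678 234678 234568}\\
\w{1245678} & \w{257} & \w{245678* 125678 124578 124567} & \w{145678 124678 124568}\\
\w{1234678} & \w{247} & \w{234678* 124678* 123478 123467} & \w{134678 123678 123468}\\
\w{2345689} & \w{358} & \w{345689 235689 234589 234568*} & \w{245689 234689 234569}\\
\w{1245689} & \w{258} & \w{245689* 125689 124589 124568*} & \w{145689 124689 124569}\\
\w{1234689} & \w{248} & \w{234689* 124689* 123489 123468*} & \w{134689 123689 123469}\\
\w{1236789} & \w{268} & \w{236789 126789 123689* 123678*} & \w{136789 123789 123679}\\
\hline
\end{tabular}
\end{table}

Starting from the lower triangulation, perform the seven flips of Table~\ref{tab:flips} in order. None of the seventeen unstarred removed simplices is the mirror image of one of the seventeen. Hence we may go on to perform the mirror images of the seven flips. Let $\T$ be the resulting triangulation. It is its own mirror image, and it has $42$ simplices. These are the $22$ remaining simplices of the lower triangulation,
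\begin{center}
\w{123456 12349A 1234AB 12459A 1245AB 12569A 1256AB 12679A}\\
\w{1267AB 12789A 1278AB 1289AB 23459A 2345AB 23569A 2356AB}\\
\w{23679A 2367AB 23789A 2378AB 2389AB 6789AB},
\end{center}
the ten remaining inserted simplices of Table~\ref{tab:flips},
\begin{center}
\w{123469 123679 123789 124569 134678}\\
\w{134689 136789 145678 145689 234569},
\end{center}
and the mirror images of these ten,
\begin{center}
\w{3689AB 3569AB 3459AB 3678AB 45689B}\\
\w{34689B 34569B 45678B 34678B 36789A}.
\end{center}

The upper triangulation consists of the unions of $\{1,11\}$ with two disjoint pairs $\{i,i+1\} \subseteq \{2,\dots,10\}$, so it has no internal triangle as a face. It contains the upper facets \w{13456B}, \w{12356B}, \w{12345B} of \w{123456B}, and the upper facets \w{1789AB}, \w{1679AB}, \w{16789B} of \w{16789AB}. Let $\T'$ be obtained from it by the decreasing flips at these two $7$-subsets. The internal triangles of $\T'$ are then \w{246} and \w{68A}.

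\begin{table}[ht]
\caption{The internal triangles of $\T$, and the simplices of $\T$ containing the triangle in the first column.}\label{tab:stars}
\small
\begin{tabular}{lllr}
\hline
Triangle & Mirror & Simplices & No.\\
\hline
\w{246} & \w{68A} & \w{123456 123469 124569 234569} & 4\\
\w{249} & \w{38A} & \w{12349A 12459A 23459A 123469 124569 234569} & 6\\
\w{24A} & \w{28A} & \w{12349A 1234AB 12459A 1245AB 23459A 2345AB} & 6\\
\w{259} & \w{37A} & \w{12459A 12569A 23459A 23569A 124569 234569} & 6\\
\w{279} & \w{35A} & \w{12679A 12789A 23679A 23789A 123679 123789} & 6\\
\w{359} & \w{379} & \w{23459A 23569A 234569 3569AB 3459AB 34569B} & 6\\
\w{25A} & \w{27A} & \w{12459A 1245AB 12569A 1256AB 23459A 2345AB} & 8\\
 & & \w{23569A 2356AB} & \\
\w{269} & \w{36A} & \w{12569A 12679A 23569A 23679A 123469 123679} & 8\\
 & & \w{124569 234569} & \\
\w{368} & \w{469} & \w{134678 134689 136789 3689AB 3678AB 34689B} & 8\\
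 & & \w{34678B 36789A} & \\
\w{26A} & \w{26A} & \w{12569A 1256AB 12679A 1267AB 23569A 2356AB} & 8\\
 & & \w{23679A 2367AB} & \\
\w{468} & \w{468} & \w{134678 134689 145678 145689 45689B 34689B} & 8\\
 & & \w{45678B 34678B} & \\
\w{369} & \w{369} & \w{23569A 23679A 123469 123679 134689 136789} & 12\\
 & & \w{234569 3689AB 3569AB 34689B 34569B 36789A} & \\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:example}
We have $\T \leq_2 \T'$, but not $\T \leq_1 \T'$.
\end{proposition}
\begin{proof}
The fourteen flips destroy fourteen of the $35$ internal triangles. The remaining $21$ are listed in Table~\ref{tab:stars}. They include both internal triangles of $\T'$. So, if $H^-$ is a face of $\T'$, then it is a face of $\T$, and $H^+$ is not a face of $\T$ by \eqref{eq:circ}. Lemma~\ref{lem:second} gives $\T \leq_2 \T'$.

Suppose that $\T \leq_1 \T'$. Since $\T \neq \T'$, there is an increasing flip $\U$ of $\T$, at $H$ say, with $\U \leq_1 \T'$. By Lemma~\ref{lem:flip}(1), the internal triangle $H^-$ lies in exactly four simplices of $\T$. By Table~\ref{tab:stars} and symmetry, $H^-$ is \w{246} or \w{68A}. Thus $H^-$ is a face of $\T'$, while $H^+$ is a face of $\U$. By Lemma~\ref{lem:second}, this contradicts $\U \leq_2 \T'$.
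\end{proof}

\begin{remark}
The obstruction is a cycle of implications, which gives a second check on the example. We use the bridging and supporting properties of five-dimensional triangulations from \cite{w-int}; see also \cite[Section 2.3]{w-eq}. Let $\U$ be a triangulation whose set of internal triangles lies between those of $\T'$ and $\T$.

If $\U$ has the triangle \w{359}, then bridging with \w{246} gives \w{249}. If $\U$ has \w{249}, take $x \leq 7$ maximal such that $\{2,x,9\}$ is a triangle of $\U$. Since \w{248}, \w{258} and \w{268} are absent, this triangle can only be supported if $x=7$ and the support is \w{38}. This gives \w{379}. Together with the mirror images, we obtain
\[
\w{359} \Longrightarrow \w{249} \Longrightarrow \w{379} \Longrightarrow \w{38A} \Longrightarrow \w{359}.
\]
These four triangles can therefore only disappear together, whereas a flip destroys one triangle.

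Triangulations of $C(11,5)$ with unexpectedly few flips were found by Rambau and Santos \cite{rs}, and we do not claim that $\T$ itself is new. What matters here is the position of its flips relative to $\T'$.
\end{remark}

\subsection{More vertices and higher dimensions}

\begin{lemma}\label{lem:grow}
If the two orders differ on $\St(m,n)$, then they differ on $\St(m+1,n)$ and on $\St(m+1,n+1)$.
\end{lemma}
\begin{proof}
Let $\T, \T' \in \St(m,n)$ satisfy $\T \leq_2 \T'$ but not $\T \leq_1 \T'$.

The facets of $C(m,n)$ visible from the new vertex $m+1$ are the upper facets, all of which contain $m$. Add to both $\T$ and $\T'$ the simplices $F \cup (m+1)$ for all upper facets $F$. This gives two triangulations of $C(m+1,n)$, which are still related by $\leq_2$. The contraction identifying $m$ with $m+1$ takes them back to $\T$ and $\T'$. By Lemma~\ref{lem:contr}(3), they are not related by $\leq_1$.

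For $\St(m+1,n+1)$, we claim that $\widehat{\T'} \leq_2 \widehat{\T}$. If not, there is a set $H=\{h_0,\dots,h_{n+2}\}$ with $H^+ \subseteq R' \in \widehat{\T'}$ and $H^- \subseteq R \in \widehat{\T}$. Let $R'$ and $R$ arise from $S' \in \T'$ and $S \in \T$. Every element of $R$ which is at most $\max R-2$ belongs to $S$, and likewise for $R'$ and $S'$. Hence $h_n,h_{n-2},\ldots \in S'$ and $h_{n-1},h_{n-3},\ldots \in S$. Moreover $h_{n+1} \neq m+1$, so that $h_{n+1} \leq s_n$. Then $K=\{h_0,\dots,h_n,s_n\}$ has $K^+ \subseteq S$ and $K^- \subseteq S'$, contradicting $\T \leq_2 \T'$.

Finally, consider an increasing flip in $\St(m+1,n+1)$ at a set $H$. If $m+1 \notin H$, the deletion at $m+1$ is unchanged. If $H=G \cup (m+1)$, then $H^-=G^+$ and $H^+=G^- \cup (m+1)$, so the deletion undergoes a decreasing flip at $G$. Hence $\widehat{\T'} \leq_1 \widehat{\T}$ would imply $\T \leq_1 \T'$, which is false.
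\end{proof}

Proposition~\ref{prop:example} and Lemma~\ref{lem:grow} give one half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:differ}
If $n \geq 5$ and $m \geq n+6$, then the orders $\leq_1$ and $\leq_2$ on $\St(m,n)$ are different.
\end{theorem}

\section{Equality of the two orders}\label{sect:equal}

By Theorem~\ref{thm:known}(1), it remains to treat the cases $n=4$ and $m \leq n+5$. The two arguments are independent.

\subsection{Dimension four}

We first study three-dimensional triangulations subject to a constraint. Fix a set $\A$ of triples $\alpha<\beta<\gamma$ of positive integers.

\begin{definition}
A triangulation $\Z \in \St(N,3)$ is \emph{safe} if there are no triangle $xyz$ of $\Z$ and triple $\alpha\beta\gamma \in \A$ with
\[
x<\alpha<y<\beta<z<\gamma.
\]
A pair $yz$ \emph{requires} a pair $\alpha\beta$ if $\alpha<y<\beta<z<\gamma$ for some $\gamma$ with $\alpha\beta\gamma \in \A$.
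\end{definition}

\begin{lemma}\label{lem:safe}
A triangulation $\Z \in \St(N,3)$ is safe if and only if every pair required by an edge of $\Z$ is an edge of $\Z$.
\end{lemma}
\begin{proof}
Suppose that $xyz$ and $\alpha\beta\gamma$ violate safety. Then the edge $yz$ requires $\alpha\beta$, and $\alpha\beta$ is not an edge by \eqref{eq:circ}.

Conversely, suppose that an edge $yz$ requires a non-edge $\alpha\beta$, by way of $\alpha\beta\gamma \in \A$. Then $1<\alpha<y<\beta<N$, so there is a surjection $\pi \colon [N] \to [5]$, weakly increasing, with $\pi^{-1}(2)=\{\alpha\}$ and $\pi^{-1}(4)=\{\beta\}$. The only triangulations of $C(5,3)$ are the lower one, which has the edge $24$, and the upper one. So $\pi(\Z)$ is the upper triangulation, and it contains the simplex $1345$. Hence $\Z$ has a simplex $\{x',y',\beta,z'\}$ with $x'<\alpha<y'<\beta<z'$.

If $z<z'$, then $x'<y<\beta<z<z'$, so the edge $yz$ and the triangle $x'\beta z'$ contradict \eqref{eq:circ}. Therefore $z' \leq z<\gamma$, and the triangle $x'y'z'$ shows that $\Z$ is not safe.
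\end{proof}

\begin{proposition}\label{prop:safe}
Let $\Z_0, \Z_1 \in \St(N,3)$ be safe, with $E(\Z_1) \subsetneq E(\Z_0)$. Then $\Z_0$ has a safe increasing flip.
\end{proposition}
\begin{proof}
We use induction on $\#(E(\Z_0) \setminus E(\Z_1))$. Let $v$ be the least right endpoint of an edge in $E(\Z_0) \setminus E(\Z_1)$. Let $\Gamma_0$ consist of $E(\Z_1)$ and the edges of $\Z_0$ with right endpoint at most $v$. Let $\Gamma$ be the smallest graph containing $\Gamma_0$ and satisfying (X). Then
\[
E(\Z_1) \subsetneq \Gamma \subseteq E(\Z_0).
\]

We claim first that every pair required by an edge of $\Gamma$ lies in $E(\Z_1)$. For edges of $\Z_1$, this is Lemma~\ref{lem:safe}. If an edge of $\Z_0$ with right endpoint at most $v$ requires $\alpha\beta$, then $\alpha\beta \in E(\Z_0)$ and $\beta<v$. So $\alpha\beta \in E(\Z_1)$ by the choice of $v$. Finally, let $ad$ be obtained by (X) from $ac$ and $bd$, and let $ad$ require $\alpha\beta$. If $\beta<c$, then $ac$ requires $\alpha\beta$. Otherwise $\beta>b$, and $bd$ requires $\alpha\beta$. This proves the claim.

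Next we show that each edge $ad \in \Gamma$ satisfies (B), by induction on $d-a$. For $ad \in \Gamma_0$, this follows from (B) for $\Z_1$ or for $\Z_0$. Otherwise there are $a<b_0<c_0<d$ with $ac_0, b_0d \in \Gamma$. Choose $c<d$ maximal with $ac \in \Gamma$, and then $b \leq c$ maximal with $bd \in \Gamma$. Note that $b \geq b_0>a$. If $b=c$, we are done. If $b<c$, then by induction there is $u$ with $b<u<d$ and $bu, ud \in \Gamma$. The maximality of $b$ gives $u>c$. Applying (X) to $ac$ and $bu$ yields $au \in \Gamma$, contradicting the maximality of $c$.

By Theorem~\ref{thm:graph}, we have $\Gamma=E(\Z_2)$ for some $\Z_2 \in \St(N,3)$. Every edge of $\Z_1$ is an edge of $\Z_2$, so $\Z_2 <_2 \Z_1$ by \eqref{eq:circ} and Lemma~\ref{lem:second}. By Theorem~\ref{thm:known}(1), there is $\Z_3$ with $\Z_2 \leq_1 \Z_3 \lessdot_1 \Z_1$. In dimension three, an increasing flip destroys an edge and creates none, by Lemma~\ref{lem:flip}. Hence
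\[
E(\Z_1) \subsetneq E(\Z_3) \subseteq \Gamma.
\]
By the first claim and Lemma~\ref{lem:safe}, $\Z_3$ is safe. If $\Z_3=\Z_0$, then $\Z_1$ is the required flip. Otherwise we apply the induction hypothesis to $\Z_0$ and $\Z_3$.
\end{proof}

\begin{theorem}\label{thm:four}
Let $\T, \T' \in \St(m,4)$. Then $\T \leq_1 \T'$ if and only if $\T \leq_2 \T'$.
\end{theorem}
\begin{proof}
We show that, whenever $\T <_2 \T'$, there is $\T''$ with $\T \leq_2 \T'' \lessdot_1 \T'$. Since $\St(m,4)$ is finite, iterating this gives $\T \leq_1 \T'$. We use induction on $m$, the case $m=5$ being vacuous.

By Lemma~\ref{lem:second}, the relation $\T \leq_2 \T'$ says that there are no triangles $xyz$ of $\T'$ and $\alpha\beta\gamma$ of $\T$ with $x<\alpha<y<\beta<z<\gamma$. By Lemma~\ref{lem:flip}(2), a decreasing flip at $H$ creates only the triangle $H^-$. So this is the only triangle of $\T''$ that needs checking. There are two cases.

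\smallskip
(1) Suppose that $\T \backslash m \neq \T' \backslash m$. Let $N=m-1$, and let $\A$ be the set of triangles of $\T$. Then $\Z_1=\T \backslash m$ is safe by \eqref{eq:circ}, and $\Z_0=\T' \backslash m$ is safe because $\T \leq_2 \T'$.

Let $\alpha\beta$ be an edge of $\Z_1$ which is not a boundary edge. Then $\alpha\beta m \in \A$ and $\alpha<\beta-1<\beta<N<m$. So the boundary edge $\{\beta-1,N\}$ of $\Z_0$ requires $\alpha\beta$, and $\alpha\beta \in E(\Z_0)$ by Lemma~\ref{lem:safe}. Hence $E(\Z_1) \subseteq E(\Z_0)$, and the inclusion is strict by Theorem~\ref{thm:graph}.

By Proposition~\ref{prop:safe}, $\Z_0$ has a safe increasing flip $\Z$, at a $5$-subset $G$. Put $H=G \cup m$, so that $H^-=G^+$. The upper facets of $H$ are the lower facets of $G$ with $m$ adjoined, so they lie in $\T'$. Let $\T''$ be the decreasing flip of $\T'$ at $H$. Its new triangle $G^+$ is a triangle of the safe triangulation $\Z$. Therefore $\T \leq_2 \T''$.

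\smallskip
(2) Suppose that $\T \backslash m=\T' \backslash m$, so that $\T$ and $\T'$ have the same simplices containing $m$. Let $\pi \colon [m] \to [m-1]$ identify $m$ with $m-1$. Then $\pi(\T) \leq_2 \pi(\T')$ by Lemma~\ref{lem:contr}(3).

These contractions are distinct. Indeed, take $S \in \T \setminus \T'$. Then $m \notin S$, so $S \in \pi(\T)$. If $S \in \pi(\T')$, then $S$ is the image of a simplex of $\T'$ containing $m$. That simplex also lies in $\T$, contradicting Lemma~\ref{lem:contr}(1).

By induction, $\pi(\T')$ has a decreasing flip $\U$, at some $H \subseteq [m-1]$, with $\pi(\T) \leq_2 \U$. Since $H^-$ is a face of $\U$, Lemma~\ref{lem:second} shows that $H^+$ is not a face of $\pi(\T)$. So the upper facets of $H$ lie in $\pi(\T') \setminus \pi(\T)$. They are therefore not images of simplices containing $m$, and so they lie in $\T'$. Let $\T''$ be the decreasing flip of $\T'$ at $H$.

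If $\T \not\leq_2 \T''$, then some $S \in \T$ contains a triangle $\alpha\beta\gamma$ with $h_0<\alpha<h_2<\beta<h_4<\gamma$. If $m \notin S$, then $S \in \pi(\T)$, contradicting $\pi(\T) \leq_2 \U$. If $m \in S$, then $S \in \T''$, contradicting \eqref{eq:circ}. Hence $\T \leq_2 \T''$.
\end{proof}

\subsection{Few vertices}

Assume that $m \geq n+2$. A set $U \subseteq \binom{[m-1]}{n+1}$ is \emph{consistent} if, for every $P=\{p_0,\dots,p_{n+1}\} \subseteq [m-1]$, the set $\{i : P \setminus p_i \in U\}$ is an initial or a final segment of $\{0,\dots,n+1\}$. The consistent sets are the elements of the higher Bruhat order $B(m-1,n)$. We use Ziegler's theorem that this poset is ordered by inclusion when $(m-1)-n \leq 4$.

\begin{theorem}[\cite{z}]\label{thm:ziegler}
Let $m \leq n+5$, and let $U \subseteq U'$ be consistent subsets of $\binom{[m-1]}{n+1}$. Then there is a chain of consistent sets from $U$ to $U'$ which adds one element at each step.
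\end{theorem}

We shall pass from triangulations to consistent sets by a map $I$, and back by a map $\Theta$. Up to conventions, $I$ is the encoding of Thomas \cite{t-new,t-maps}, and $\Theta$ is a version of the vertex figure maps studied in \cite{kv,r,t-maps,w-quot}. We prove the properties that we need directly.

For $G \subseteq [m-1]$, define $\pi_G \colon [m] \to \{0,\dots,\#G\}$ by $\pi_G(v)=\#\{g \in G : g<v\}$. The fibres of $\pi_G$ are obtained by cutting $[m]$ just after each element of $G$. If $\#G=n+1$, then $\pi_G(\T)$ is one of the two triangulations of $C(n+2,n)$, with vertices labelled from $0$. Put
\[
I(\T)=\Bigl\{G \in \tbinom{[m-1]}{n+1} : \pi_G(\T) \text{ is the upper triangulation}\Bigr\}.
\]

\begin{lemma}\label{lem:consistent}
The set $I(\T)$ is consistent. If $\T \leq_2 \T'$, then $I(\T) \subseteq I(\T')$.
\end{lemma}
\begin{proof}
The second statement follows from Lemma~\ref{lem:contr}(3). For the first, fix $P=\{p_0,\dots,p_{n+1}\}$. Then $\pi_P(\T)$ is a triangulation on the vertex set $V=\{0,\dots,n+2\}$. Choose a sequence of increasing flips reaching it from the lower triangulation, and let $J$ be the set of $j$ such that a flip at $V \setminus j$ occurs. The map $\pi_{P \setminus p_i}$ is $\pi_P$ followed by identifying $i$ with $i+1$. So, by Lemma~\ref{lem:contr},
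\begin{equation}\label{eq:J}
P \setminus p_i \in I(\T) \iff J \cap \{i,i+1\} \neq \varnothing.
\end{equation}

For $a<b$, the simplex $V \setminus \{a,b\}$ can only take part in flips at $V \setminus a$ and $V \setminus b$. It is a lower facet of $V \setminus a$ exactly when $b \equiv n$, and a lower facet of $V \setminus b$ exactly when $a \equiv n+1$. It lies in the lower triangulation exactly when both conditions hold.

If $j \in J$ with $j \equiv n$ and $j \leq n$, then the flip at $V \setminus j$ removes $V \setminus \{j,j+2\}$. This simplex must have been inserted earlier, so $j+2 \in J$. Likewise, if $j \in J$ with $j \equiv n+1$ and $j \geq 2$, then $j-2 \in J$.

If $J$ had elements of both parities, it would thus contain both $n+2$ and the element $a \in \{0,1\}$ with $a \equiv n+1$. Both corresponding flips remove $V \setminus \{a,n+2\}$, and no flip inserts it, which is impossible. So $J$ is a final segment of $\{j \in V : j \equiv n\}$ or an initial segment of $\{j \in V : j \equiv n+1\}$. Consistency now follows from \eqref{eq:J}.
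\end{proof}

\begin{definition}
Let $U \subseteq \binom{[m-1]}{n+1}$, and let $D=\{d_1,\dots,d_n\} \subseteq [m-1]$. For $x \in [m-1] \setminus D$, let $\epsilon=1$ if $D \cup x \in U$, and $\epsilon=0$ otherwise. We call $x$ \emph{marked for $D$} if
\[
\epsilon+\#\{d \in D : d>x\}
\]
is odd. Let $\mu(D)$ be the largest marked element, or $0$ if there is none. If $\mu(D)<d_1$, we say that $D$ \emph{contributes} the simplex $\{\mu(D)+1,d_1+1,\dots,d_n+1\}$. Otherwise $D$ contributes nothing. Let $\Theta(U)$ be the set of contributed simplices.
\end{definition}

Note that different sets $D$ never contribute the same simplex.

\begin{lemma}\label{lem:retract}
For every $\T \in \St(m,n)$, we have $\Theta(I(\T))=\T$.
\end{lemma}
\begin{proof}
Fix $D$, and put $d_0=0$ and $d_{n+1}=m$. The contraction $\pi_D(\T)$ is a single simplex. So, by Lemma~\ref{lem:contr}(1), there is a unique $S \in \T$ with $d_j<s_j \leq d_{j+1}$ for all $0 \leq j \leq n$.

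Let $d_j<x<d_{j+1}$, so that $n-j$ elements of $D$ exceed $x$. The simplex $\pi_{D \cup x}(S)$ has exactly one gap, and $D \cup x \in I(\T)$ exactly when this gap is odd. The number of vertices above the gap is $n-j$ if $s_j \leq x$, and $n-j+1$ if $s_j>x$. Hence $x$ is marked if and only if $x<s_j$.

It follows that $D$ contributes a simplex if and only if $s_j=d_j+1$ for all $j \geq 1$. In that case $\mu(D)=s_0-1$, so the simplex is $S$. Every $S \in \T$ arises in this way, from $D=\{s_1-1,\dots,s_n-1\}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $U$ and $U'=U \cup \{G\}$ be consistent, with $G \notin U$, and suppose that $\Theta(U)$ is a triangulation. Then $\Theta(U')$ is equal to $\Theta(U)$ or is an increasing flip of it.
\end{lemma}
\begin{proof}
Write $G=\{g_0,\dots,g_n\}$ and $D_i=G \setminus g_i$. The only markings that change are those of $g_i$ for $D_i$. This element is marked with respect to $U$ exactly when $n-i$ is odd, and with respect to $U'$ exactly when $n-i$ is even.

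Let $x \in [m-1] \setminus G$, and consider the sequence of zeros and ones recording whether $(G \cup x) \setminus p$ lies in $U$, as $p$ runs through $G \cup x$ in order. It is monotone, and it stays monotone when the entry at $p=x$ is changed. So it is constant on each side of $x$, and takes different values on the two sides if both are non-empty. The parity of $\#\{d \in D_i : d>x\}$ depends on $i$ in the same way: it changes exactly when $g_i$ passes $x$. Therefore whether $x$ is marked for $D_i$ does not depend on $i$. Let $\mu$ be the largest marked $x \notin G$, or $0$ if there is none.

If $\mu>g_1$, then no $D_i$ contributes. If $g_0<\mu<g_1$, then only $D_0$ contributes, and it contributes the same simplex for $U$ and $U'$. In both cases $\Theta(U')=\Theta(U)$.

Suppose that $\mu<g_0$, and let $H=\{\mu+1,g_0+1,\dots,g_n+1\}$, so that $h_{i+1}=g_i+1$. For $i \geq 1$, the set $D_i$ contributes $H \setminus h_{i+1}$ if $g_i$ is unmarked, and nothing otherwise. The set $D_0$ contributes $H \setminus h_1$ if $g_0$ is unmarked, and $H \setminus h_0$ otherwise. By the first paragraph, the sets $D_i$ together contribute the simplices $H \setminus h_k$ with $k \equiv n+1$ for $U$, and those with $k \equiv n$ for $U'$. These are the lower and the upper facets of $H$, respectively.
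\end{proof}

\begin{theorem}\label{thm:few}
Let $\T, \T' \in \St(m,n)$ with $m \leq n+5$. Then $\T \leq_1 \T'$ if and only if $\T \leq_2 \T'$.
\end{theorem}
\begin{proof}
There is only one triangulation if $m=n+1$, so assume that $m \geq n+2$ and $\T \leq_2 \T'$. By Lemma~\ref{lem:consistent} and Theorem~\ref{thm:ziegler}, there is a chain of consistent sets from $I(\T)$ to $I(\T')$ adding one element at a time. Apply $\Theta$ to this chain. By Lemmas~\ref{lem:retract} and~\ref{lem:step}, we obtain a sequence of triangulations from $\T$ to $\T'$ in which each term equals the previous one or is an increasing flip of it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Expanding triangulations}\label{sect:exp}

We finish by locating the error in \cite{w-eq}, using the numbering of the arXiv version of June 2021. For $H \subseteq [m]$, the polytope $C(H,n)$ on the vertex set $H$ is called a \emph{subpolytope} of a triangulation if all of its facets are faces of the triangulation. Let $\pi \colon [m] \to [m-1]$ identify $m$ with $m-1$, and suppose that $C(H,n)$ is a subpolytope of $\pi(\T)$, with $m-1 \in H$. Then \cite[Lemma 3.4]{w-eq} implies that one of
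\[
C(H,n), \qquad C((H \setminus (m-1)) \cup m,n), \qquad C(H \cup m,n)
\]
is a subpolytope of $\T$. This statement and its generalisation \cite[Lemma 3.5]{w-eq} are what produce the flip in the inductive step, in both odd and even dimensions. The statement is false.

\begin{example}
Start from the upper triangulation $\{1237,1347,1457,1567\}$ of $C(7,3)$, and perform decreasing flips at $13457$, $13567$ and $12367$. The result is
\[
\T=\{1236,\ 1267,\ 1345,\ 1356,\ 2367,\ 3457,\ 3567\},
\]
with contraction $\pi(\T)=\{1236,1345,1356,3456\}$. For $H=13456$, the polytope $C(H,3)$ is a subpolytope of $\pi(\T)$, triangulated by the last three simplices. But the facet $346$ of $C(13456,3)$ is not a face of $\T$. Nor is $137$, which is a facet of both $C(13457,3)$ and $C(134567,3)$.
\end{example}

The proof of the lemma assumes that a section of a vertex figure which passes through a subpolytope restricts to a section of that subpolytope. In the example, the section is the path with edges $12$, $23$, $35$, and the subpolytope of the vertex figure is the quadrilateral $1345$. The path contains the diagonal $35$ but not the side $13$, so it crosses the quadrilateral without restricting to a section of it.

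\end{document}
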